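\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, hyperref}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\begin{document}

\title{The First Sign Change of a Siegel Cusp Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We determine how long the Fourier coefficients of a Siegel cusp form of degree $n \geq 2$ and large even weight $k$ can avoid changing sign. When the coefficients are ordered by determinant, the latest possible first sign change has exact order $k^{n}$ for $\Sp_n(\Z)$, and exact order $k^{n+1}$ for $\Gamma_0(N)$ with $N \geq 2$. When they are ordered by trace, it is $O(k^2)$, which is sharp for every $N \geq 2$. In level one the upper bounds are explicit, and the trace bound is polynomial in the degree.
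\end{abstract}

\section{Introduction}

A Siegel cusp form of degree $n$ and weight $k$ for $\Gamma_0(N)$ has a Fourier expansion
\[
  F(Z) = \sum_{T} a(T) e^{2\pi i \tr(TZ)},
\]
where $T$ runs over the positive definite half-integral $n \times n$ matrices. If $F \neq 0$ and the $a(T)$ are real, then both signs occur among them. Our subject is how large $T$ may have to be before both signs have appeared. We take $k$ to be even throughout, because in odd weight a change of basis of determinant $-1$ already reverses the sign of $a(T)$.

The size of $T$ can be measured by its trace or by its determinant. The determinant has the advantage that, like $a(T)$, it depends only on the $\GL_n(\Z)$-class of $T$. Put
\[
  \cD(F) = \inf \{ \det T : a(T) < 0 \}, \qquad \cT(F) = \inf \{ \tr T : a(T) < 0 \},
\]
and let $\cD_{n,N}(k)$ and $\cT_{n,N}(k)$ be the suprema of these quantities over all nonzero cusp forms of degree $n$, weight $k$ and level $N$ with real coefficients. Since $F$ may be replaced by $-F$, these are the best possible bounds for the first sign change.

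In degree one the two quantities agree. Choie and Kohnen \cite{ChoieKohnen} bounded them for squarefree $N$, and He and Zhao \cite{HeZhao} improved the bound to $O((kN)^{2+\epsilon})$. For arbitrary $N$, Cho, Jin and Lim \cite{ChoJinLim} obtained $O(k^{6+\epsilon}N^{9+\epsilon})$. In the other direction, Jenkins and Rouse \cite{JenkinsRouse} showed that $\cT_{1,1}(k) > (k-1)^2/(16\pi^2)$ when $4 \mid k$, by an estimate for a Poincar\'e series that is equivalent to one of Kimmel \cite{Kimmel}.

For $n \geq 2$ the problem was taken up by Choie, Gun and Kohnen \cite{CGK}, who proved that
\[
  \cT_{n,1}(k) \ll (c_n k)^{5} \log^{26}(c_n k), \qquad c_n = n\, 2^{n-1} (4/3)^{n(n-1)/2}.
\]
Their proof reduces the question to degree one. With the theorem of He and Zhao as input it gives $\cT_{n,1}(k) \ll (c_n k)^{2+\epsilon}$, and since only one diagonal entry of the resulting matrix can exceed $O_n(k)$, it also gives $\cD_{n,1}(k) \ll_{n,\epsilon} k^{n+1+\epsilon}$. Gun and Sengupta \cite{GunSengupta} proved an upper bound in degree two for Hecke congruence subgroups. Results on the frequency of sign changes of a fixed form can be found in the recent work of Das and Sarkar \cite{DasSarkar}. To our knowledge, the true order of the first sign change has not been known for any $n \geq 2$.

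Our main theorem finds this order, in terms of the determinant, for every degree $n \geq 2$ and every level.

\begin{thm}
\label{detorder}
Fix $n \geq 2$ and $N \geq 1$. For all sufficiently large even $k$,
\[
  \cD_{n,N}(k) \asymp_{n,N}
  \begin{cases}
    k^{n} & \text{if } N = 1,\\
    k^{n+1} & \text{if } N \geq 2.
  \end{cases}
\]
\end{thm}

In every level, it takes the coefficients with determinant up to a constant times $k^n$ just to detect that a cusp form is nonzero. So for $\Sp_n(\Z)$ with $n \geq 2$, forcing a sign change costs only a constant factor more than forcing a nonzero coefficient. In every higher level it costs a further factor of $k$.

To obtain the lower bound for $N \geq 2$, we use a Poincar\'e series attached to the cusp $0$. Its Fourier coefficients at infinity are sums of Bessel functions of a matrix argument, with no terms of lower rank, and we show that they are all positive until $\tr T$ is close to $Nk^2/(16\pi^2)$. We then multiply by a large power of an Eisenstein series that has nonnegative coefficients and no singular terms. The Poincar\'e series also gives the lower bound in our result for the trace.

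\begin{thm}
\label{traceorder}
Fix $n \geq 2$ and $N \geq 1$, and let $k \to \infty$ through even integers. Then $\cT_{n,N}(k) \ll_{n,N} k^2$. If $N \geq 2$, then
\[
  \cT_{n,N}(k) \geq (1 - o(1)) \frac{N k^2}{16 \pi^2}.
\]
If $k \equiv 2 \pmod{4}$, then $\cT_{n,1}(k) \asymp_n k$.
\end{thm}

These results are collected in Table~\ref{table1}.

\begin{table}[ht]
\begin{center}
\caption{Order of the latest first sign change for fixed $n \geq 2$ and $N$}
\label{table1}
\begin{tabular}{l|cc}
 & $\cD_{n,N}(k)$ & $\cT_{n,N}(k)$\\
\hline
$N = 1$, \ $k \equiv 0 \pmod 4$ & $\asymp k^{n}$ & $\ll k^2$\\
$N = 1$, \ $k \equiv 2 \pmod 4$ & $\asymp k^{n}$ & $\asymp k$\\
$N \geq 2$ & $\asymp k^{n+1}$ & $\asymp k^2$
\end{tabular}
\end{center}
\end{table}

For the upper bounds we pass, as in \cite{CGK}, from a Fourier--Jacobi coefficient of $F$ to an elliptic cusp form $f$. We avoid the Taylor expansions used there, because a sum of nonnegative coefficients cannot cancel. If many initial coefficients of $f$ are nonnegative, then $|f(x+iy)|$ is essentially at most $f(iy)$, and the inversion $\tau \mapsto -1/\tau$ shows that $f(iy)$ is too small for this to hold. In level one, this proves that a form vanishing to order $\mu$ has a negative coefficient of index at most $k^2/\mu$. We choose the Fourier--Jacobi coefficient so that the determinant of its index is $O_n(\mu k^{n-2})$. The factors of $\mu$ cancel, and this produces the exponent $n$. The argument uses no Hecke theory, and it is uniform in the degree.

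\begin{thm}
\label{explicit}
Let $n \geq 2$, and let $F$ be a nonzero cusp form of even weight $k$ for $\Sp_n(\Z)$ with real Fourier coefficients. Then
\[
  \cD(F) \leq 6 n^6 \left(\frac{nk}{2}\right)^{n} \qquad \text{and} \qquad \cT(F) \leq k^2 + \frac{n^4 k}{2}.
\]
If $k \equiv 2 \pmod 4$, the term $k^2$ in the second bound may be replaced by $k$.
\end{thm}

Thus the factor $c_n^{2+\epsilon}$ in the earlier trace bound, which is exponential in $n^2$, becomes a polynomial in $n$ that multiplies only the first power of $k$.

\begin{rem}
One entry of Table~\ref{table1} is only an upper bound. For $n \geq 2$ and $4 \mid k$ we prove that $k \ll_n \cT_{n,1}(k) \ll_n k^2$, and we do not determine the exact order.
\end{rem}

Section~\ref{back} contains notation and standard facts. In Section~\ref{nonzero} we locate nonzero Fourier coefficients of a suitable shape. The lower bounds are established in Section~\ref{lower}. In Section~\ref{upper} we establish the upper bounds and complete the proofs of Theorems~\ref{detorder}, \ref{traceorder} and~\ref{explicit}.

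\section{Background}
\label{back}

Here we fix notation and collect the known results that we need. A general reference is \cite{Klingen}.

Write $e(x) = e^{2\pi i x}$, $S[U] = U^{t} S U$, and $|V|^2 = \tr(V^t V)$. For real symmetric matrices, $S \succeq S'$ means that $S - S'$ is positive semidefinite. Let $\HH_n$ be the Siegel upper half space and $\cP_n$ the set of positive definite half-integral matrices of size $n$. The group $\Gamma_0(N)$ consists of the matrices $\gamma = \left(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right) \in \Sp_n(\Z)$ with $C \equiv 0 \pmod N$, and $(F|\gamma)(Z) = \det(CZ+D)^{-k} F(\gamma Z)$. We denote the spaces of modular forms and cusp forms of weight $k$ for this group by $M_k^n(N)$ and $S_k^n(N)$.

If $F \in S_k^n(N)$, then $\det(\im Z)^{k/2} |F(Z)|$ is bounded and $\Gamma_0(N)$-invariant. As $k$ is even, $a(T[U]) = a(T)$ for $U \in \GL_n(\Z)$. Both spaces are preserved by $F(Z) \mapsto \overline{F(-\overline{Z})}$, so replacing each $a(T)$ by $\re a(T)$ gives a form in the same space. We call it the \emph{real part} of $F$. The \emph{support} of $F$ is the set of $T$ with $a(T) \neq 0$.

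We use two theorems of Minkowski. A lattice of rank $m$ and covolume $1$ contains a nonzero vector of squared length at most $m$. Also, every $T \in \cP_n$ is $\GL_n(\Z)$-equivalent to a reduced matrix, and a reduced matrix satisfies
\begin{equation}
\label{reduced}
  t_{11} \leq \cdots \leq t_{nn}, \qquad t_{11} \cdots t_{nn} \ll_n \det T.
\end{equation}
Since $2T$ is integral, we have $\det T \geq 2^{-n}$ for $T \in \cP_n$.

For even $k > 2n$, define the Eisenstein series and the Poincar\'e series
\[
  E_k(Z) = \sum_{\gamma} \det(CZ+D)^{-k}, \qquad
  P_k(Z) = \sum_{\gamma} \det(CZ+D)^{-k} e(\tr \gamma Z).
\]
In the first sum $\gamma$ runs over $\Gamma_0(N)$ modulo left multiplication by the matrices with $C = 0$. In the second it runs over $\Gamma_0(N)$ modulo left multiplication by the translations $\left(\begin{smallmatrix} I & B \\ 0 & I \end{smallmatrix}\right)$, that is, over the bottom rows $(C,D)$. Both are subseries of the classical series of level one (see \cite{Maass} and \cite[\S\S 5--6]{Klingen}). They converge absolutely and locally uniformly, with $E_k \in M_k^n(N)$ and $P_k \in S_k^n(N)$. The constant term of $E_k$ is $1$.

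For $k > n$, real symmetric $T$, and $Z = X + iY \in \HH_n$, the following integral over all real symmetric $X$ converges absolutely, and Siegel's formula states that
\begin{equation}
\label{siegelint}
  \int \det(Z/i)^{-k} e(-\tr TZ) \, dX =
  \begin{cases}
    c_{n,k} (\det T)^{k - \frac{n+1}{2}} & \text{if $T$ is positive definite},\\
    0 & \text{otherwise},
  \end{cases}
\end{equation}
with $c_{n,k} > 0$.

The last fact is a consequence of a relation due to Siegel \cite{Siegel}. We include the short argument.

\begin{lemma}
\label{siegel}
Suppose that $k \equiv 2 \pmod 4$ and $f = \sum b(m) e(m\tau) \in S_k^1(1)$. If $b(m) \geq 0$ for all $m \leq k$, then $f = 0$.
\end{lemma}
\begin{proof}
We may assume that $k = 12 s + k'$ with $s \geq 0$ and $k' \in \{6, 10, 14\}$. Let $g$ be the product of $\Delta^{-s-1}$ and the level one form of weight $14 - k' \in \{8,4,0\}$ with constant term $1$. Then $g$ has weight $2-k$, and its Fourier coefficients $c(m)$ are positive for all $m \geq -s-1$. The constant term $\sum_{m=1}^{s+1} b(m) c(-m)$ of the weight $2$ weakly holomorphic form $fg$ is zero. Hence $b(1) = \cdots = b(s+1) = 0$, and $f = 0$ by the valence formula.
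\end{proof}

\section{Locating a nonzero coefficient}
\label{nonzero}

The goal of this section is to find small matrices in the support of a cusp form. The method of working near a maximum of the invariant norm goes back to Siegel and was developed by Poor and Yuen \cite{PoorYuen}. To keep the dependence on the degree polynomial, we use the following lemma in place of Siegel's fundamental domain.

\begin{lemma}
\label{reduction}
Let $g \geq 1$ and $W \in \HH_g$. There is a $\gamma \in \Sp_g(\Z)$ for which $G = (\im \gamma W)^{-1}$ satisfies $\tr G \leq 2g^3$, and for which the $j$th leading principal minor of $G$ is at most $(2g)^j$ for $1 \leq j \leq g$.
\end{lemma}
\begin{proof}
Call a lattice $L \subset \C^g$ symplectic if the imaginary part $\omega$ of the standard Hermitian product is integral and unimodular on $L$. Such a lattice has covolume $1$. We claim that $L$ has a primitive $\omega$-isotropic sublattice with a basis $v_1, \ldots, v_g$ whose Gram--Schmidt vectors have squared length at most $2g$.

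Let $v_1$ be a shortest nonzero vector of $L$. It is primitive, and $|v_1|^2 \leq 2g$. If $\omega(v,v_1) = 0$, then the component of $v$ along $\C v_1$ is a real multiple of $v_1$. So orthogonal projection away from $v_1$ maps $\{ v \in L : \omega(v,v_1) = 0\}$ onto a symplectic lattice in $(\C v_1)^{\perp}$, preserving $\omega$, with kernel $\Z v_1$. The claim follows by induction on $g$ and lifting. After subtracting from each $v_j$ an integer combination of the earlier vectors, the Gram--Schmidt coefficients have absolute value at most $1/2$, and then $|v_j|^2 \leq 2g^2$. The Gram matrix of $v_1, \ldots, v_g$ therefore satisfies both bounds in the lemma.

Now let $Y = \im W$. The map $(c,d) \mapsto Y^{-1/2}(Wc + d)$ carries $\Z^{2g}$, with its standard alternating form, onto a symplectic lattice. The pairs $(c_j^t,d_j^t)$ corresponding to the $v_j$ are the rows of the bottom half $(C,D)$ of some $\gamma \in \Sp_g(\Z)$, and
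\[
  (\im \gamma W)^{-1} = (C \overline{W} + D) Y^{-1} (CW+D)^t
\]
is the Gram matrix of the $v_j$.
\end{proof}

\begin{lemma}
\label{maxpoint}
Let $h(W) = \sum_j c_j e(\tr S_j W)$ converge absolutely on $\HH_g$, where the $S_j$ are real symmetric matrices. Suppose that $\det(\im W)^{k/2} |h(W)|$ is at most $K$ everywhere and is greater than $2^{-gk/2} K$ at $W_0 = X_0 + iY_0$. Then $\tr(S_j Y_0) \leq gk/4$ for some $j$ with $c_j \neq 0$.
\end{lemma}
\begin{proof}
Suppose not, and put $\lambda = gk/4$. Then $h(X_0 + \zeta Y_0) e(-\lambda \zeta)$ is holomorphic and bounded for $\im \zeta \geq 1/2$. By the Phragm\'en--Lindel\"of principle, its modulus at $\zeta = i$ is at most its supremum on the line $\im \zeta = 1/2$. This gives
\[
  2^{-gk/2} K e^{2\pi \lambda} < 2^{gk/2} K e^{\pi \lambda},
\]
which is false because $\pi/4 > \log 2$.
\end{proof}

For a nonzero cusp form $F$, let $\mu(F)$ be the least value of $T[x]$, where $T$ runs over the support of $F$ and $x$ over the nonzero vectors in $\Z^n$. This is a positive integer.

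\begin{prop}
\label{support}
Let $n \geq 2$ and let $F \in S_k^n(N)$ be nonzero.
\begin{enumerate}
\item[(a)] The support of $F$ contains a matrix $T_0$ with $\tr T_0 \leq \iota n^4 k/2$, where $\iota = [\Sp_n(\Z) : \Gamma_0(N)]$.
\item[(b)] If $N = 1$, the support of $F$ contains a matrix whose upper left block $M_0$ of size $n-1$ and last diagonal entry $m_0$ satisfy
\[
  \det M_0 \leq 3 \mu(F) \left(\frac{nk}{2}\right)^{n-2}, \qquad m_0 \leq \frac{2}{3} n^4 k.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) Suppose first that $N = 1$. Choose a point where $\det(\im Z)^{k/2}|F(Z)|$ exceeds $2^{-nk/2}$ times its supremum. By Lemma~\ref{reduction} we may assume that its imaginary part satisfies $Y_0 \succeq I/(2n^3)$. Lemma~\ref{maxpoint} gives a matrix $T_0$ in the support with $\tr T_0 \leq 2n^3 \tr(T_0 Y_0) \leq n^4 k/2$.

For general $N$, apply this to the product of the forms $F|\gamma$ over $\gamma \in \Gamma_0(N) \backslash \Sp_n(\Z)$, which is a nonzero element of $S_{\iota k}^n(1)$. Each matrix in the support of the product is the sum of a matrix in the support of $F$ and a positive semidefinite matrix.

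(b) Put $\mu = \mu(F)$ and $g = n-1$, and write $Z = \left(\begin{smallmatrix} \tau & z^t \\ z & W \end{smallmatrix}\right)$ with $W \in \HH_g$. The coefficient of $e(\mu \tau)$ in $F$ is
\[
  \psi(W,z) = \sum_{r, M} a\begin{pmatrix} \mu & r^t/2 \\ r/2 & M \end{pmatrix} e(r^t z + \tr MW).
\]
It is nonzero, because the minimum defining $\mu$ is attained at a primitive vector. With $Y = \im W$ and $v = \im z$, set
\[
  \|\psi\|(W,z) = (\det Y)^{k/2} e^{-2\pi \mu Y^{-1}[v]} |\psi(W,z)|.
\]
Let $F_\mu(Z) = e(\mu\tau) \psi(W,z)$, which is the integral over $0 \leq x \leq 1$ of $e(-\mu x)$ times the translate of $F$ by $\tau \mapsto \tau + x$. If $\im \tau = 1 + Y^{-1}[v]$, or equivalently $\det \im Z = \det \im W$, then
\[
  \|\psi\|(W,z) = e^{2\pi \mu} \det(\im Z)^{k/2} |F_\mu(Z)|.
\]
Hence $\|\psi\|$ has a finite supremum $K > 0$. The copy of $\Sp_g(\Z)$ acting on the last $g$ coordinates commutes with translations of $\tau$ and preserves the condition $\det \im Z = \det \im W$, so it leaves $\|\psi\|$ invariant. We may therefore choose $(W_0,z_0)$ with $\|\psi\|(W_0,z_0) > 2^{-gk/2}K$ so that $G = (\im W_0)^{-1}$ satisfies the bounds of Lemma~\ref{reduction}.

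Write $z_0 = W_0 \alpha + \beta$ with $\alpha, \beta \in \R^g$, and let $h(W) = e(\mu W[\alpha]) \psi(W, W\alpha + \beta)$. Then $(\det Y)^{k/2} |h(W)| = \|\psi\|(W, W\alpha+\beta)$, so Lemma~\ref{maxpoint} applies to $h$. The exponent matrix of the term of $h$ indexed by $(r,M)$ is
\[
  S + \mu \Big(\alpha + \frac{r}{2\mu}\Big)\Big(\alpha + \frac{r}{2\mu}\Big)^{t} \succeq S, \qquad \text{where } S = M - \frac{r r^t}{4\mu}.
\]
We conclude that the support of $F$ contains a matrix $T_0$ with first diagonal entry $\mu$ whose Schur complement $S$ satisfies $\tr(S G^{-1}) \leq gk/4$. In particular, $\tr S \leq g^4 k/2$.

Adding a multiple of the first basis vector to the last does not change $S$, and allows us to assume that $|r_g| \leq \mu$. The last diagonal entry of $T_0$ then satisfies $m_0 \leq \tr S + \mu/4$. Since $\mu \leq m_0$, we obtain $m_0 \leq \frac{2}{3} g^4 k$.

If $n = 2$, then $M_0 = (\mu)$ and we are finished. Otherwise, let $S'$ and $G'$ be the upper left blocks of size $g-1$ of $S$ and $G$, so that $\det M_0 = \mu \det S'$. From $G^{-1} \succeq \left(\begin{smallmatrix} G'^{-1} & 0 \\ 0 & 0 \end{smallmatrix}\right)$ we get $\tr(S' G'^{-1}) \leq gk/4$. The inequality of arithmetic and geometric means now gives
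\[
  \det S' \leq \left(\frac{gk}{4(g-1)}\right)^{g-1} \det G'
  \leq \left(\frac{g}{g-1}\right)^{g-1} \left(\frac{gk}{2}\right)^{g-1}
  \leq 3 \left(\frac{nk}{2}\right)^{n-2}. \qedhere
\]
\end{proof}

\section{Lower bounds on $\cD_{n,N}(k)$ and $\cT_{n,N}(k)$}
\label{lower}

We now construct cusp forms whose first negative coefficient comes late. In degree one, Kimmel \cite{Kimmel} and Jenkins and Rouse \cite[Section 5]{JenkinsRouse} control a coefficient of a Poincar\'e series by showing that the Bessel term of smallest modulus outweighs all the others. In higher degree there are infinitely many terms of smallest modulus, and in level one there are also terms of lower rank (see \cite{Kitaoka} for $n = 2$). When $N \geq 2$, the terms of lower rank can be avoided by moving the series to the cusp $0$.

Assume until Proposition~\ref{lowerprop} that $N \geq 2$. The Fricke involution normalizes $\Gamma_0(N)$, so
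\begin{align*}
  P_k^{*}(Z) &= \det(Z/i)^{-k} P_k\big(-(NZ)^{-1}\big) \in S_k^n(N),\\
  E_k^{*}(Z) &= \det(Z/i)^{-k} E_k\big(-(NZ)^{-1}\big) \in M_k^n(N).
\end{align*}
For a real symmetric matrix $\Lambda \succeq 0$, define
\begin{equation}
\label{Jdef}
  J_k(\Lambda) = \int_{\re W = \Omega} \exp\big(k \tr(W - \Lambda W^{-1})\big) (\det W)^{-k} \, d(\im W),
\end{equation}
where $W$ is complex symmetric and $\Omega$ is any positive definite matrix. Up to normalization this is the Bessel function of Herz \cite{Herz}. Since $\re W^{-1}$ is positive definite, the integrand is at most $e^{k \tr \Omega} |\det W|^{-k}$ in modulus. So the integral converges absolutely, and by Cauchy's theorem it does not depend on $\Omega$. Replacing $W$ by $\overline{W}$ shows that it is real.

\begin{lemma}
\label{expansion}
For $T \in \cP_n$, the $T$th Fourier coefficient of $P_k^{*}$ is a positive multiple of
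\begin{equation}
\label{coeff}
  \sum_{D} \frac{K_D(T)}{(\det D)^{k}} J_k(\Lambda_D), \qquad
  \Lambda_D = \frac{4\pi^2}{N k^2} T^{1/2} (D^t D)^{-1} T^{1/2}.
\end{equation}
Here $D$ runs over the nonsingular integral $n \times n$ matrices, $|K_D(T)| \leq |\det D|^n$, and $K_D(T) = 1$ if $D \in \GL_n(\Z)$.
\end{lemma}
\begin{proof}
If $\gamma \in \Gamma_0(N)$, then $A D^t \equiv I \pmod N$, and so $\det D \neq 0$ because $N \geq 2$. Put $R = D^{-1} C/N$, which is a rational symmetric matrix, and $S_D = (N D^t D)^{-1}$. For $Z' = -(NZ)^{-1}$ we have
\[
  CZ' + D = D(Z-R)Z^{-1}, \qquad \gamma Z' = BD^{-1} + (D^{t})^{-1} Z' (CZ'+D)^{-1}.
\]
The term of $P_k^{*}$ indexed by $\gamma$ is therefore
\[
  \frac{e(\tr BD^{-1})}{(\det D)^{k}} \det\Big(\frac{Z-R}{i}\Big)^{-k} e\big(-\tr S_D (Z-R)^{-1}\big).
\]
If $H$ is integral and symmetric, multiplying $\gamma$ on the right by $\left(\begin{smallmatrix} I & 0 \\ NH & I \end{smallmatrix}\right)$ fixes $B$ and $D$ and replaces $R$ by $R + H$. Unfolding the sum over $H$, we find that the $T$th coefficient is
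\[
  \sum_D \frac{K_D(T)}{(\det D)^k} \int \det(Z/i)^{-k} e\big(-\tr S_D Z^{-1} - \tr TZ\big) \, dX,
\]
where $K_D(T)$ is the sum of $e(\tr BD^{-1} - \tr TR)$ over the classes of $R$ modulo $1$ that occur with $D$. As $DR$ is integral, there are at most $|\det D|^n$ such classes. If $D \in \GL_n(\Z)$, there is exactly one, and its summand is $1$. Finally, the substitution $Z = \frac{ik}{2\pi} T^{-1/2} W T^{-1/2}$ turns the integral into $J_k(\Lambda_D)$ times a positive factor that is independent of $D$.
\end{proof}

We estimate $J_k$ by the saddle point method. For $0 \leq \lambda \leq 1/4$, let
\[
  w(\lambda) = \frac{1 + \sqrt{1 - 4\lambda}}{2}, \qquad \phi(\lambda) = 2w(\lambda) - 1 - \log w(\lambda).
\]
Then $w(1-w) = \lambda$ and $\phi' = -1/w$. So $\phi$ is strictly decreasing and concave, with $\phi(0) = 1$ and $\phi(1/4) = \log 2$.

\begin{lemma}
\label{bessel}
Fix $0 < \theta < 1/4$. For $\Lambda \succeq 0$ with eigenvalues $\lambda_1, \ldots, \lambda_n$, put $\Phi(\Lambda) = \sum_{j} \phi(\min(\lambda_j,\theta))$. If $k$ is sufficiently large in terms of $n$ and $\theta$, then
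\begin{align}
  J_k(\Lambda) &\gg_{n,\theta} k^{-n(n+1)/4} e^{k \Phi(\Lambda)} && \text{if } \Lambda \preceq \theta I, \label{Jlower}\\
  |J_k(\Lambda)| &\ll_{n,\theta} (1 + \tr \Lambda)^{-n^2} e^{k \Phi(\Lambda)} && \text{for all } \Lambda \succeq 0. \label{Jupper}
\end{align}
In particular, $J_k(\Lambda) > 0$ in the first case.
\end{lemma}
\begin{proof}
Suppose that $\Lambda \preceq \theta I$, and let $\delta = w(\theta) - 1/2 > 0$. In \eqref{Jdef} we choose $\Omega = w(\Lambda)$, so that $\Lambda = \Omega(I - \Omega)$ and $(\frac12 + \delta) I \preceq \Omega \preceq I$. Substitute $W = \Omega^{1/2}(I + iV)\Omega^{1/2}$, where $V$ is real and symmetric. The Jacobian is $(\det \Omega)^{(n+1)/2} \asymp_n 1$, and the integrand becomes $\exp(k \Phi(\Lambda) + k \Psi(V))$ with
\[
  \Psi(V) = i \tr(\Omega V) + \tr\big((I-\Omega)(I - (I+iV)^{-1})\big) - \tr \log(I + iV).
\]
Using $I - \Omega \preceq (\frac12 - \delta) I$ and $x/(1+x) \leq \log(1+x)$, we see that
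\begin{align}
  \re \Psi(V) &= \tr\big((I-\Omega) V^2 (I+V^2)^{-1}\big) - \tfrac12 \log\det(I+V^2) \notag\\
  &\leq -\delta \log \det (I + V^2) \leq -\delta \log(1 + |V|^2). \label{decay}
\end{align}
Near $V = 0$ the linear terms of $\Psi$ cancel, and
\[
  \Psi(V) = -\tr\big((\Omega - \tfrac12 I)V^2\big) + O_n(|V|^3).
\]
Replace $V$ by $V/\sqrt{k}$. By \eqref{decay}, the new integrand is bounded by $(1 + |V|^2/k)^{-\delta k}$, which decreases with $k$ and is integrable once $k$ is large. Dominated convergence gives, uniformly in $\Omega$,
\[
  k^{n(n+1)/4} \int e^{k \Psi(V)} \, dV \longrightarrow \int \exp\Big(-\tr\big((\Omega - \tfrac12 I)V^2\big)\Big) \, dV \geq \int e^{-|V|^2/2} \, dV.
\]
This proves \eqref{Jlower}.

For general $\Lambda$, let $\Lambda'$ be obtained by replacing each eigenvalue $\lambda_j$ by $\min(\lambda_j, \theta)$, and put $x = \tr(\Lambda - \Lambda') \geq 0$. Make the same substitution with $\Omega = w(\Lambda')$. Since
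\[
  \re W^{-1} = \Omega^{-1/2} (I + V^2)^{-1} \Omega^{-1/2} \succeq (1 + |V|^2)^{-1} I,
\]
the bound \eqref{decay} for $\Lambda'$ shows that the integrand has modulus at most
\[
  e^{k \Phi(\Lambda)} (1 + |V|^2)^{-\delta k} e^{-x/(1 + |V|^2)}
  \ll_n e^{k \Phi(\Lambda)} (1 + |V|^2)^{n^2 - \delta k} (1+x)^{-n^2}.
\]
We integrate over $V$ and use $\tr \Lambda \leq x + n$ to obtain \eqref{Jupper}.
\end{proof}

These two estimates are enough to determine the sign of \eqref{coeff} in a long initial range.

\begin{prop}
\label{poincare}
Fix $N \geq 2$ and $0 < \epsilon < 1$. For all sufficiently large even $k$, the $T$th coefficient of $P_k^{*}$ has positive real part for every $T \in \cP_n$ with
\[
  \tr T \leq (1 - \epsilon) \frac{N k^2}{16 \pi^2}.
\]
\end{prop}
\begin{proof}
Implied constants in this proof may depend on $n$, $N$ and $\epsilon$. Put $\theta_0 = (1-\epsilon)/4$, and apply Lemma~\ref{bessel} with $\theta = (1 - \epsilon/2)/4 > \theta_0$.

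The hypothesis says that $\tr \Lambda_I \leq \theta_0$. The function $1 - \phi$ is convex and vanishes at $0$, so it is superadditive, and it follows that $\Phi(\Lambda_I) \geq n - 1 + \phi(\theta_0)$. By \eqref{Jlower}, all terms of \eqref{coeff} with $D \in \GL_n(\Z)$ and $\Lambda_D \preceq \theta I$ are positive, and the term $D = I$ alone is
\begin{equation}
\label{mainterm}
  \gg k^{-n(n+1)/4} e^{k(n - 1 + \phi(\theta_0))}.
\end{equation}

We turn to the other terms. The least eigenvalue of $T$ is at least $2^{-n} (\tr T)^{1-n}$, so $\tr \Lambda_D \gg k^{-2n} |D^{-1}|^2$. If $|\det D| = d$, then $dD^{-1}$ is a nonzero integral matrix. The sum of $|E|^{-2n^2}$ over all nonzero integral matrices $E$ converges, and therefore
\[
  \sum_{|\det D| = d} (1 + \tr \Lambda_D)^{-n^2} \ll k^{2n^3} d^{2n^2}.
\]
If $\Lambda_D$ has an eigenvalue greater than $\theta$, then $\Phi(\Lambda_D) \leq n - 1 + \phi(\theta)$. By \eqref{Jupper}, the remaining terms with $D \in \GL_n(\Z)$ thus contribute
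\[
  \ll k^{2n^3} e^{k(n - 1 + \phi(\theta))}.
\]
For the terms with $|\det D| \geq 2$ we use $\Phi(\Lambda_D) \leq n$. They contribute
\[
  \ll k^{2n^3} e^{kn} \sum_{d=2}^{\infty} d^{\,2n^2 + n - k} \ll k^{2n^3} e^{k(n - \log 2)}.
\]
Since $1 - \log 2 < \log 2 < \phi(\theta) < \phi(\theta_0)$, both contributions are exponentially smaller than \eqref{mainterm}.
\end{proof}

To pass from the trace to the determinant, we need a form with nonnegative coefficients and no singular terms.

\begin{lemma}
\label{eisenstein}
Let $N \geq 2$ and $\ell = n^2 + n + 2$. The real part $\Theta$ of $E_\ell^{*}$ has a positive coefficient at every $T \in \cP_n$, and all of its other coefficients are zero.
\end{lemma}
\begin{proof}
We unfold as in Lemma~\ref{expansion}. The $T$th coefficient of $E_\ell^{*}$ is the integral \eqref{siegelint}, with $k = \ell$, multiplied by
\[
  \sum_{D} (\det D)^{-\ell} \sum_{R} e(-\tr TR).
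\]
Here $D$ is taken modulo left multiplication by $\GL_n(\Z)$, and $R$ runs over at most $|\det D|^n$ classes. The class of $D = I$ contributes $1$. The classes with $|\det D| = d$ correspond to sublattices of index $d$ in $\Z^n$. There are at most $d^{n^2}$ of these, since each contains $d\Z^n$ and has $n$ generators. So all other classes together contribute at most $\sum_{d \geq 2} d^{-2} < 1$ in modulus.
\end{proof}

\begin{prop}
\label{lowerprop}
Fix $n \geq 2$ and $N \geq 1$, and let $k$ be even and sufficiently large. If $N = 1$, then $\cD_{n,1}(k) \gg_n k^n$ and $\cT_{n,1}(k) \gg_n k$. If $N \geq 2$, then $\cD_{n,N}(k) \gg_n N k^{n+1}$.
\end{prop}
\begin{proof}
Suppose that $N = 1$. Fix a nonzero cusp form $H$ of some even weight $k_0$ with real coefficients, and let $j = \lfloor k/(2k_0) \rfloor$. Let $F$ be the product of $H^j$ and the real part of $E_{k - jk_0}$. This is a nonzero element of $S_k^n(1)$ with real coefficients. Every $T$ in its support is the sum of $j$ elements of $\cP_n$ and a positive semidefinite matrix, so all diagonal entries of $T$ are at least $j$. Hence $\tr T \geq nj$. The support is $\GL_n(\Z)$-invariant, so \eqref{reduced} also gives $\det T \gg_n j^n$.

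Now suppose that $N \geq 2$. With $\ell$ and $\Theta$ as in Lemma~\ref{eisenstein}, let $j = \lfloor k/(2\ell) \rfloor$, and let $F \in S_k^n(N)$ be the product of $\Theta^j$ and the real part of $P_{k - j\ell}^{*}$. We have $k - j\ell \geq k/2$. By Proposition~\ref{poincare} with $\epsilon = 1/2$, the form $F$ is nonzero and its coefficients satisfy
\[
  a(T) \geq 0 \qquad \text{whenever } \tr T \leq \frac{Nk^2}{128 \pi^2}.
\]
Suppose that $a(T) < 0$, where we may take $T$ to be reduced. Then $t_{nn} > Nk^2/(128\pi^2 n)$, while the factor $\Theta^j$ forces every diagonal entry of $T$ to be at least $j$. By \eqref{reduced}, $\det T \gg_n j^{n-1} N k^2 \gg_n N k^{n+1}$.
\end{proof}

\section{Upper bounds on $\cD_{n,N}(k)$ and $\cT_{n,N}(k)$}
\label{upper}

Two further results are needed for the upper bounds: a sign change estimate in degree one that improves with the order of vanishing, and a way of transferring it to degree $n$. After establishing them we deduce the three theorems of the introduction.

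\begin{prop}
\label{elliptic}
Let $f = \sum b(m) e(m\tau) \in S_k^1(N)$ have real coefficients. Let $\nu \geq 1/N$, and suppose that for each $\gamma \in \SL_2(\Z)$ the Fourier expansion of $f|\gamma$ involves only terms $e(\xi \tau)$ with $\xi \geq \nu$. If $b(m) \geq 0$ for all $m \leq N^3 k^2/\nu$, then $f = 0$.
\end{prop}
\begin{proof}
Suppose that $f \neq 0$, so that $k \geq 2$. Write $\|f\|(\tau) = (\im \tau)^{k/2} |f(\tau)|$, and multiply $f$ by a positive constant so that the maximum of $\|f\|$ is $1$. Put $y_0 = k/(4\pi\nu)$. The maximum principle, applied to $(f|\gamma)(\tau) e(-\nu\tau)$ on $\im \tau \geq y_0$, gives
\begin{equation}
\label{cuspdecay}
  \|f\|(\gamma \tau) \leq (\rho e^{1-\rho})^{k/2} \qquad \text{if } \gamma \in \SL_2(\Z) \text{ and } \rho = \frac{\im \tau}{y_0} \geq 1.
\end{equation}

We first find a point $\tau_0$ with $\|f\|(\tau_0) = 1$ whose imaginary part $\eta$ satisfies
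\begin{equation}
\label{window}
  4 y_0 \leq \frac{1}{\eta} \leq \frac{N^2 k}{\nu}.
\end{equation}
The maximum is attained at a point $\gamma_1(x+iy)$ with $\gamma_1 \in \SL_2(\Z)$ and $y \geq \sqrt{3}/2$, and \eqref{cuspdecay} shows that $y \leq y_0$. The coset $\Gamma_0(N)\gamma_1$ is determined by the bottom row of $\gamma_1$, viewed in $\mathbb{P}^1(\Z/N\Z)$. This point can be written as $(c : d_0)$ with $c$ a positive divisor of $N$. For every $d \equiv d_0 \pmod N$, the pair $(c,d)$ is then the bottom row of some $\gamma \in \Gamma_0(N)\gamma_1$. Choose $d$ with
\[
  2\sqrt{y_0 y} \leq cx + d < 2 \sqrt{y_0 y} + N,
\]
and let $\tau_0 = \gamma(x+iy)$. Then $1/\eta = (cx+d)^2/y + c^2 y \geq 4y_0$. Since $1/\sqrt{y} \leq 2\sqrt{y_0/3}$, we also have
\[
  \frac{1}{\eta} \leq \Big(2\sqrt{y_0} + \frac{N}{\sqrt{y}}\Big)^2 + N^2 y
  \leq \Big( \Big(2 + \frac{2}{\sqrt{3}}\Big)^2 + 1 \Big) N^2 y_0 \leq 11 N^2 y_0 \leq \frac{N^2 k}{\nu}.
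\]
This proves \eqref{window}.

Let $B = N^3 k^2/\nu$. Since $b(m) \geq 0$ for $m \leq B$,
\begin{equation}
\label{keyineq}
  1 = \|f\|(\tau_0) \leq \|f\|(i\eta) + 2 \eta^{k/2} \sum_{m > B} |b(m)| e^{-2\pi m \eta}.
\end{equation}
The point $i\eta$ is the image of $i/\eta$ under $\tau \mapsto -1/\tau$. So \eqref{cuspdecay} and \eqref{window} give $\|f\|(i\eta) \leq 4e^{-3} < 1/5$.

Parseval's identity on the line $\im \tau = \eta/2$ gives $\sum |b(m)|^2 e^{-2\pi m \eta} \leq (\eta/2)^{-k}$. From \eqref{window} we have $B\eta \geq Nk$ and
\[
  (1 - e^{-2\pi\eta})^{-1} \leq 1 + \frac{1}{2\pi\eta} \leq N^3 k.
\]
Hence, by the Cauchy--Schwarz inequality,
\[
  \eta^{k/2} \sum_{m > B} |b(m)| e^{-2\pi m \eta}
  \leq 2^{k/2} \Big( \sum_{m > B} e^{-2\pi m \eta} \Big)^{1/2}
  \leq 2^{k/2} (N^3 k)^{1/2} e^{-\pi N k}.
\]
Each of the first two factors on the right is at most $e^{Nk}$, so the product is less than $e^{-2} < 1/5$. The right side of \eqref{keyineq} is therefore less than $3/5$, a contradiction.
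\end{proof}

We may always take $\nu = 1/N$ in Proposition~\ref{elliptic}. If $N = 1$, we may take $\nu$ to be any positive integer not exceeding the order of vanishing of $f$.

\begin{lemma}
\label{transfer}
Let $n \geq 2$ and let $F \in S_k^n(N)$ have real coefficients. Suppose that its support contains a matrix with upper left block $M_0 \in \cP_{n-1}$ and last diagonal entry $m_0$. Let $B = N^4 k^2$. If $N = 1$ we may instead let $B = k^2/\mu(F)$, and if $N = 1$ and $k \equiv 2 \pmod 4$ we may let $B = k$. Then $a(T) < 0$ for some
\[
  T = \begin{pmatrix} M_0 & r/2 \\ r^t/2 & m \end{pmatrix} \in \cP_n \qquad \text{with } m \leq \max(B, m_0).
\]
\end{lemma}
\begin{proof}
For $W \in \HH_{n-1}$ and $\tau \in \HH_1$, the coefficient of $e(\tr M_0 W)$ in $F\left(\begin{smallmatrix} W & 0 \\ 0 & \tau \end{smallmatrix}\right)$ is
\[
  f(\tau) = \sum_{m=1}^{\infty} b(m) e(m\tau), \qquad b(m) = \sum_{r \in \Z^{n-1}} a\begin{pmatrix} M_0 & r/2 \\ r^t/2 & m \end{pmatrix}.
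\]
This function transforms with weight $k$ under the degree one group $\Gamma_0(N)$, and $(\im \tau)^{k/2}|f(\tau)|$ is bounded. So $f \in S_k^1(N)$. By the definition of $\mu(F)$, we have $b(m) = 0$ for $m < \mu(F)$.

If the conclusion fails, then every summand of $b(m)$ is nonnegative for $m \leq \max(B,m_0)$. Thus $b(m) \geq 0$ for $m \leq B$, and $f = 0$ by Proposition~\ref{elliptic} or Lemma~\ref{siegel}. But one summand of $b(m_0)$ is nonzero, so $b(m_0) > 0$. This is a contradiction.
\end{proof}

The matrix in Lemma~\ref{transfer} has $\tr T = \tr M_0 + m$ and $\det T \leq m \det M_0$. We apply this first in level one.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Apply Lemma~\ref{transfer} to the matrix $T_0$ of Proposition~\ref{support}(a). We obtain $\cT(F) \leq B + \tr T_0 \leq B + n^4 k/2$, with $B = k^2$ in general and $B = k$ when $k \equiv 2 \pmod 4$.

For the determinant, apply Lemma~\ref{transfer} to the matrix of Proposition~\ref{support}(b), with $B = k^2/\mu$ and $\mu = \mu(F)$. Since $\mu \leq m_0 \leq \frac23 n^4 k$,
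\begin{align*}
  \cD(F) &\leq 3 \left(\frac{nk}{2}\right)^{n-2} \max(k^2, \mu m_0)\\
  &\leq 3 \left(\frac{nk}{2}\right)^{n-2} \cdot \frac{4}{9} n^8 k^2 \leq 6 n^6 \left(\frac{nk}{2}\right)^{n}. \qedhere
\end{align*}
\end{proof}

We can now deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{detorder}]
The lower bounds are contained in Proposition~\ref{lowerprop}, and the upper bound for $N = 1$ is contained in Theorem~\ref{explicit}. Let $N \geq 2$, and let $F \in S_k^n(N)$ be nonzero with real coefficients. All diagonal entries of the matrix in Proposition~\ref{support}(a) are $O_{n,N}(k)$, so $\det M_0 \ll_{n,N} k^{n-1}$ and $m_0 \ll_{n,N} k$. Lemma~\ref{transfer} gives
\[
  \cD(F) \leq \max(N^4 k^2, m_0) \det M_0 \ll_{n,N} k^{n+1}. \qedhere
\]
\end{proof}

It remains to treat the trace.

\begin{proof}[Proof of Theorem~\ref{traceorder}]
Proposition~\ref{support}(a) and Lemma~\ref{transfer} show that
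\[
  \cT_{n,N}(k) \leq N^4 k^2 + \iota n^4 k/2.
\]
If $N \geq 2$ and $0 < \epsilon < 1$, then for large $k$ Proposition~\ref{poincare} shows that the real part $F$ of $P_k^{*}$ is nonzero and has $\cT(F) > (1-\epsilon) N k^2/(16\pi^2)$. When $N = 1$ and $k \equiv 2 \pmod 4$, Theorem~\ref{explicit} and Proposition~\ref{lowerprop} together give $\cT_{n,1}(k) \asymp_n k$.
\end{proof}

\end{document}
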